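\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title{Sharp Bounds on Weak Odd Domination\\ and on the Covering Radius of Graph Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

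\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $\kappa(G)$ be the maximum, over all $D\subseteq V(G)$, of the number of vertices outside $D$ with an odd number of neighbours in $D$. This weak odd domination number arises in quantum secret sharing. Cattan\'eo and Perdrix showed that $\kappa(G)\ge n/4$ for $n$-vertex graphs without isolated vertices.

We determine the optimal lower bounds. For every $n$, the minimum of $\kappa(G)$ over connected $n$-vertex graphs is
\[
g(n)=\begin{cases}(n-1)/2&\text{if } n\equiv1\pmod 4,\\ \lceil n/2\rceil&\text{otherwise.}\end{cases}
\]
It follows that $\kappa(G)\ge 2n/5$ for graphs without isolated vertices, with equality exactly for disjoint unions of $5$-cycles. Both lower bounds remain valid when each vertex has its own prescribed parity. As a consequence, the largest covering radius of an indecomposable self-dual additive code of length $n$ over $\F_4$ is exactly $n-g(n)$. The proof reduces a character sum to Pfaffians and evaluates them with the matrix-tree theorem in characteristic two.
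\end{abstract}

\section{Introduction}

We consider finite simple graphs. Let $G=(V,E)$ have $n$ vertices, and write $N(v)$ and $d(v)$ for the neighbourhood and the degree of a vertex $v$. For a labelling $\ell\in\F_2^V$ and a set $D\subseteq V$, put
\[
Q_\ell(D):=\{v\in V\setminus D:\ |N(v)\cap D|\equiv \ell_v \pmod 2\}
\quad\text{and}\quad
\kappa_\ell(G):=\max_{D\subseteq V}|Q_\ell(D)|.
\]
Let $\kappa(G):=\kappa_{\1}(G)$, where $\1$ is the all-ones vector. The subsets of the sets $Q_{\1}(D)$ are called \emph{weak odd dominated}. They were introduced by Gravier, Javelle, Mhalla and Perdrix \cite{GJMP} to analyse the graph-state secret sharing schemes of Markham and Sanders \cite{MS}. In such a scheme, $\kappa(G)$ is the size of a largest coalition that learns nothing about a classical secret.

Cattan\'eo and Perdrix \cite{CP} proved by the probabilistic method that $\kappa(G)\ge n/4$ if $G$ has no isolated vertices. They also proved that $\kappa(G)\ge(1/2-O(\log\delta/\delta))n$ if $G$ has minimum degree $\delta\ge2$. A standard domination argument raises $1/4$ to $1/3$. Indeed, take a dominating set $D$ in which every vertex has a private neighbour outside $D$ \cite{BC}. A suitable subset of $D$ gives $\kappa_\ell(G)\ge|D|$, and a random subset gives $\kappa_\ell(G)\ge(n-|D|)/2$. As far as we know, the optimal bound had not been found.

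\begin{problem}\label{prob:main}
How small can $\kappa(G)$ be for an $n$-vertex graph without isolated vertices, and for a connected $n$-vertex graph?
\end{problem}

We solve both parts of Problem~\ref{prob:main}. Let $g(n):=(n-1)/2$ if $n\equiv1\pmod4$, and $g(n):=\lceil n/2\rceil$ otherwise. In Section~\ref{sec:half} we show that $\kappa_\ell(G)\ge\lfloor n/2\rfloor$ for every connected $G$ and every $\ell$. In Section~\ref{sec:odd} we show that $\kappa_\ell(G)<n/2$ can happen only if $n\equiv 1\pmod 4$ and $\ell_v\equiv d(v)+1\pmod 2$ for all $v$. Together with two constructions, this gives the answers to Problem~\ref{prob:main}: the best constant is $2/5$ for graphs without isolated vertices, and the minimum for connected graphs is $g(n)$.

Allowing arbitrary labels turns the problem into one about codes. Every graph defines a self-dual additive code over $\F_4$, whose covering radius is $n-\min_\ell\kappa_\ell(G)$. If all degrees are odd, then all codewords have even weight, and Delsarte's external distance bound \cite{Del} shows that the covering radius is at most $n/2$. This is the closest earlier result known to us. It relies on the code having few distinct weights, which fails for general graphs. In Section~\ref{sec:codes} we determine, for every length, the largest covering radius of an indecomposable self-dual additive code.

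Both lower bounds are derived from one lemma about sums of binary vectors, which is the subject of Section~\ref{sec:lemma}.

\section{A Pfaffian Covering Lemma}\label{sec:lemma}

Let $K$ be a field of characteristic $2$ and let $V$ be a set of size $n$. A $V\times V$ matrix $F$ over $K$ is \emph{alternating} if it is symmetric with zero diagonal. Its \emph{Pfaffian} is
\[
\Pf(F):=\sum_{M}\ \prod_{\{j,k\}\in M}F_{jk},
\]
where $M$ runs over the partitions of $V$ into pairs. The empty matrix has Pfaffian $1$. For $R\subseteq V$, let $F-R$ be obtained by deleting the rows and columns in $R$, and write $F-j$ for $F-\{j\}$. We use the classical identity $\det F=\Pf(F)^2$ and the row expansion $\Pf(F)=\sum_{k\ne j}F_{jk}\Pf(F-\{j,k\})$.

Fix a set $U\subseteq\F_2^V$. A \emph{relation} is a finite list of vectors from $U$ whose sum is zero. Suppose that we are given relations $Z_1,\dots,Z_r$ with \emph{weights} $\mu_1,\dots,\mu_r\in K$. For nonempty $S\subseteq V$, let $N_{i,S}$ be the number of members $u$ of $Z_i$ with $S\subseteq\supp u$, and define
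\begin{equation}\label{eq:F}
N_S:=\sum_{i=1}^r\mu_iN_{i,S},\qquad F:=\sum_{i=1}^r\mu_i\sum_{u\in Z_i}uu^{\top}.
\end{equation}
Then $F_{jk}=N_{\{j,k\}}$. Every $N_{i,\{j\}}$ is even, so $F$ is alternating.

Szegedy and Szegedy \cite{SS} used matrices of this form to detect odd ear-decompositions of matroids. Earlier, Frank \cite{Frank} had linked ear-decompositions of graphs with the covering radius of cycle codes. Part (i) below is a variant of these ideas, and part (ii) is a refinement needed for odd order. We prove both by a character sum in the style of Delsarte \cite{Del}.

\begin{lemma}\label{lem:cover}
Let $m=\lfloor n/2\rfloor$, and suppose that $b\in\F_2^V$ is not a sum of at most $m$ vectors from $U$. Then the following hold for every choice of relations and weights.
\begin{enumerate}
\item[\rm(i)] If $n$ is even, then $\Pf(F)=0$.
\item[\rm(ii)] If $n$ is odd, then
$\displaystyle\sum_{j\in V}(1+b_j)\Pf(F-j)+\sum_{|S|=3}N_S\Pf(F-S)=0$.
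\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\mu_1,\dots,\mu_r$ as indeterminates over $\Z$, and read $N_S$ and the Pfaffians as the integer polynomials given by the formulas above. It suffices to prove (i) and (ii) modulo $2$. For $y\in\F_2^V$, let
\[
q_i(y):=\frac14\sum_{u\in Z_i}\bigl(1-(-1)^{u\cdot y}\bigr).
\]
This is half the number of members $u$ of $Z_i$ with $u\cdot y=1$. It is an integer because $Z_i$ sums to zero. Consider the polynomial
\[
P:=\sum_{y\in\F_2^V}(-1)^{b\cdot y}\prod_{i=1}^r(1+\mu_i)^{q_i(y)}.
\]

\begin{claim}\label{cl:zero}
The homogeneous part of $P$ of degree $m$ is zero.
\end{claim}

\begin{proof}
Let $m_1+\dots+m_r=m$. The coefficient of $\prod_i\mu_i^{m_i}$ in $P$ is $\sum_y(-1)^{b\cdot y}\prod_i\binom{q_i(y)}{m_i}$. The product is a rational polynomial of degree at most $m$ in the functions $(-1)^{u\cdot y}$, $u\in U$. Hence it is a linear combination of characters $(-1)^{c\cdot y}$ in which $c$ is a sum of at most $m$ vectors from $U$. Each such $c$ differs from $b$, so $\sum_y(-1)^{(b+c)\cdot y}=0$.
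\end{proof}

We now compute the same homogeneous part in a second way. The binomial theorem gives $(1-(-1)^t)/2=\sum_{j\ge1}\binom tj(-2)^{j-1}$. Taking $t=|\supp u\cap\supp y|$, we get
\[
q_i(y)=\sum_{\emptyset\ne S\subseteq\supp y}c_{i,S},\qquad\text{where } c_{i,S}:=\tfrac12(-2)^{|S|-1}N_{i,S}\in\Z.
\]
Let $f_S:=\prod_i(1+\mu_i)^{c_{i,S}}-1$. This is a formal power series with integer coefficients and no constant term. Its linear part is $-N_S$ if $|S|=2$, and $2N_S$ if $|S|=3$. We have $\prod_i(1+\mu_i)^{q_i(y)}=\prod_{\emptyset\neq S\subseteq\supp y}(1+f_S)$. Expanding this product and summing over $y$ gives
\begin{equation}\label{eq:P}
P=\sum_{\cS}\sigma(\cS)\prod_{S\in\cS}f_S,
\qquad
\sigma(\cS):=\sum_{y:\ \supp y\supseteq\bigcup\cS}(-1)^{b\cdot y}
=\pm\prod_{j\notin\bigcup\cS}\bigl(1+(-1)^{b_j}\bigr),
\end{equation}
where $\cS$ runs over all families of nonempty subsets of $V$.

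\begin{claim}\label{cl:order}
Consider a monomial of degree $t$ in $f_S$.
\begin{enumerate}
\item[\rm(a)] If its coefficient is odd, then $2t\ge|S|$, with equality only when $|S|=2$.
\item[\rm(b)] If its coefficient is not divisible by $4$ and $2t<|S|$, then $|S|=3$ and $t=1$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $t\ge1$, we may assume that $s:=|S|\ge3$. Then $2^{s-2}$ divides every $c_{i,S}$, so $1+f_S=(1+h)^{2^{s-2}}$ for an integer power series $h$ with no constant term. Thus
\[
f_S\equiv 2h^{2^{s-3}}+h^{2^{s-2}}\pmod 4.
\]
In case (a), this gives $t\ge2^{s-2}>s/2$. In case (b), it gives $t\ge2^{s-3}$, and $2^{s-3}\ge s/2$ for $s\ge4$.
\end{proof}

A contribution of degree $m$ to \eqref{eq:P} arises from a family $\cS$ and a choice, for each $S\in\cS$, of a monomial of $f_S$ of some degree $t_S$, with $\sum_St_S=m$.

(i) Let $n=2m$. If a contribution is odd, then $\cS$ covers $V$ and all chosen coefficients are odd. By Claim~\ref{cl:order}(a),
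\[
2m=\sum_{S\in\cS}2t_S\ge\sum_{S\in\cS}|S|\ge 2m.
\]
Equality holds throughout, so $\cS$ is a partition of $V$ into pairs and all chosen monomials are linear. Hence the part of $P$ of degree $m$ is congruent to $\Pf(F)$ modulo $2$, and Claim~\ref{cl:zero} gives (i).

(ii) Let $n=2m+1$, and consider a contribution that is not divisible by $4$. By \eqref{eq:P}, the family $\cS$ misses at most one element of $V$.

Suppose that it misses $j$. Then $\sigma(\cS)\equiv2(1+b_j)\pmod4$, so all chosen coefficients are odd. As in (i), $\cS$ is a partition of $V\setminus\{j\}$ into pairs and all chosen monomials are linear. These contributions add up to $2(1+b_j)\Pf(F-j)$ modulo $4$.

Suppose instead that $\cS$ covers $V$. Then $\sum_S2t_S<\sum_S|S|$. By Claim~\ref{cl:order}(b), some $S_0\in\cS$ has $|S_0|=3$ and $t_{S_0}=1$. The coefficient chosen from $f_{S_0}$ is even, so all the others are odd. The other sets have total degree $m-1$ and cover the $2m-2$ elements of $V\setminus S_0$. As in (i), they partition $V\setminus S_0$ into pairs. For a fixed $S_0$, these contributions add up to $2N_{S_0}\Pf(F-S_0)$ modulo $4$.

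So the part of $P$ of degree $m$ is congruent modulo $4$ to twice the expression in (ii). Claim~\ref{cl:zero} now gives (ii).
\end{proof}

\section{Proving $\kappa_\ell(G)\ge\lfloor n/2\rfloor$ Using Weighted Laplacians}\label{sec:half}

\subsection{Preliminaries}

Let $A$ be the adjacency matrix of $G$ over $\F_2$. For $v\in V$, let $e_v$ be the corresponding unit vector and let $a_v:=Ae_v$. From now on,
\[
U:=\{e_v,\ a_v,\ e_v+a_v:\ v\in V\}.
\]

\begin{obs}\label{obs:sum}
If $\ell$ is a sum of at most $t$ vectors from $U$, then $\kappa_\ell(G)\ge n-t$.
\end{obs}

\begin{proof}
We can write $\ell=Ax+z$, where $x$ and $z$ are supported on a common set $T$ of at most $t$ vertices. Every $v\notin T$ has $x_v=0$ and $(Ax)_v=\ell_v$, so it belongs to $Q_\ell(\supp x)$.
\end{proof}

For the rest of this subsection, let $G$ be connected with $n\ge2$. Take an indeterminate $w_v$ for each $v\in V$, and let $K:=\F_2(w_v:v\in V)$. Let $w$ be the vector and $W$ the diagonal matrix with entries $w_v$, and put $s_v:=\sum_{u\in N(v)}w_u$. Let $L$ be the Laplacian of $G$ in which the edge $uv$ has weight $w_uw_v$. Thus
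\[
L_{uv}=A_{uv}w_uw_v\quad(u\ne v),\qquad L_{vv}=w_vs_v .
\]
The matrix $L$ is symmetric and $L\1=0$. By the weighted matrix-tree theorem, every $(n-1)\times(n-1)$ minor of $L$ equals
\[
\tau:=\sum_{T}\prod_{uv\in E(T)}w_uw_v=\sum_T\prod_{v\in V}w_v^{d_T(v)},
\]
where $T$ runs over the spanning trees of $G$. Since we work modulo $2$, we have to check that this sum does not cancel.

\begin{lemma}\label{lem:tau}
The polynomial $\tau$ is nonzero, and its degree in $w_v$ is $d(v)$ for every $v\in V$. In particular, $\ker L$ is spanned by $\1$.
\end{lemma}

\begin{proof}
Clearly, the degree in $w_v$ is at most $d(v)$. Number the vertices $v_1,\dots,v_n$ with $v_n=v$, and give the edge $v_iv_j$ the length $2^i+2^j$. These lengths are distinct, so there is a unique longest spanning tree $T_0$, and the greedy algorithm finds it. The edges at $v$ are longer than all other edges and form a star, so they all belong to $T_0$. The length of a tree $T$ is $\sum_i2^id_T(v_i)$, which is determined by its monomial. Hence no other tree has the same monomial as $T_0$, and this monomial survives in $\tau$.
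\end{proof}

For each $v\in V$ we use two weighted relations:
\begin{itemize}
\item $Z_v$ consists of $a_v$ and the vectors $e_u$ with $u\in N(v)$, and has weight $w_v^2$;
\item $Z'_v$ consists of $e_v$, $a_v$ and $e_v+a_v$, and has weight $w_vs_v$.
\end{itemize}
Let $F$ and $N_S$ be given by \eqref{eq:F} for these relations. Since $\sum_{u\in N(v)}w_u^2=s_v^2$, we can regroup the sums in \eqref{eq:F} so that each vertex $v$ contributes
\begin{equation}\label{eq:weights}
a_v \text{ with weight } w_v(w_v+s_v),\quad
e_v \text{ with weight } s_v(w_v+s_v),\quad
e_v+a_v \text{ with weight } w_vs_v .
\end{equation}
Put $\Omega_v:=\sum_{u\in Z'_v}uu^\top=e_va_v^\top+a_ve_v^\top$. Then \eqref{eq:weights} gives
\begin{equation}\label{eq:Fexp}
F=\sum_{v\in V}\bigl(w_v^2\,a_va_v^\top+s_v^2\,e_ve_v^\top+w_vs_v\,\Omega_v\bigr)
=\sum_{v\in V}(w_va_v+s_ve_v)(w_va_v+s_ve_v)^\top .
\end{equation}
As $W(w_va_v+s_ve_v)=Le_v$, we obtain
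\begin{equation}\label{eq:L2}
WFW=L^2\qquad\text{and}\qquad W\Omega_vW=e_v(Le_v)^\top+(Le_v)e_v^\top .
\end{equation}

\subsection{Proof of the bound}

\begin{lemma}\label{lem:nonsing}
If $G$ is connected and $n$ is even, then $F+\Omega_v$ is nonsingular for every $v\in V$.
\end{lemma}

\begin{proof}
Let $y\in K^V$ satisfy $W(F+\Omega_v)Wy=0$. By \eqref{eq:L2},
\[
L^2y+(Ly)_v\,e_v+y_v\,Le_v=0 .
\]
Multiplying by $\1^\top$ gives $(Ly)_v=0$. Hence $L(Ly+y_ve_v)=0$, and Lemma~\ref{lem:tau} shows that
\[
Ly+y_ve_v=c\1\quad\text{for some }c\in K.
\]
Multiplying by $\1^\top$ again gives $y_v=cn=0$, because $n$ is even. Coordinate $v$ of the last display now gives $c=0$. Thus $Ly=0$, so $y$ is a multiple of $\1$. Since $y_v=0$, we conclude that $y=0$.
\end{proof}

\begin{theorem}\label{thm:half}
Every connected $n$-vertex graph $G$ satisfies $\kappa_\ell(G)\ge\lfloor n/2\rfloor$ for every $\ell\in\F_2^V$.
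\end{theorem}

\begin{proof}
Suppose first that $n$ is even. Choose a vertex $v$ and add $1$ to the weight of $Z'_v$. The matrix in \eqref{eq:F} becomes $F+\Omega_v$, which has nonzero Pfaffian by Lemma~\ref{lem:nonsing}. By Lemma~\ref{lem:cover}(i), $\ell$ is a sum of at most $n/2$ vectors from $U$. Observation~\ref{obs:sum} gives $\kappa_\ell(G)\ge n/2$.

If $n$ is odd, attach a new leaf $p$ to some vertex $u$, and give $p$ any label. The new graph has a set $D'$ for which $Q':=Q_\ell(D')$ has at least $(n+1)/2$ vertices. In $G$, the set $Q_\ell(D'\setminus\{p\})$ contains $Q'\setminus\{p\}$ if $p\notin D'$, and contains $Q'\setminus\{u\}$ if $p\in D'$. Hence $\kappa_\ell(G)\ge(n-1)/2$.
\end{proof}

\section{Sharpening the Bound for Odd Order}\label{sec:odd}

\subsection{Two Pfaffian identities}

In this subsection $G$ is connected and $n\ge3$ is odd. We evaluate the two sums in Lemma~\ref{lem:cover}(ii). Let $\pi:=\prod_{v\in V}w_v$, and consider the derivation
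\[
\partial:=\sum_{v\in V}w_v^2\frac{\partial}{\partial w_v}
\]
of $K$. It satisfies $\partial w_v=w_v^2$ and $\partial s_v=s_v^2$, and it sends every square to zero.

\begin{lemma}\label{lem:one}
For every $j\in V$ we have $\Pf(L^2-j)=\tau$ and $\Pf(F-j)=w_j\tau/\pi$.
\end{lemma}

\begin{proof}
Let $B$ be obtained from $L$ by deleting row $j$, so that $L^2-j=BB^\top$. Each of the $n$ maximal minors of $B$ equals $\tau$. By the Cauchy--Binet formula, $\det(L^2-j)=n\tau^2=\tau^2$. Square roots in $K$ are unique, which gives the first identity. The second follows from $WFW=L^2$.
\end{proof}

\begin{lemma}\label{lem:three}
We have $\sum_{|S|=3}N_S\Pf(F-S)=(\partial\tau)/\pi$.
\end{lemma}

\begin{proof}
We begin with two claims.

\begin{claim}\label{cl:der}
For distinct $j,k\in V$,
\[
\sum_{i\notin\{j,k\}}w_iN_{\{i,j,k\}}=\frac{\partial\bigl((L^2)_{jk}\bigr)}{w_jw_k}.
\]
\end{claim}

\begin{proof}
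The sum $\sum_{i\in V}w_iN_{\{i,j,k\}}$ is the $(j,k)$ entry of $\sum_u\alpha_u(w^\top u)uu^\top$, where $u$ runs over the $3n$ vectors in \eqref{eq:weights} and $\alpha_u$ is the weight given there. For the three vectors belonging to $v$, the values of $w^\top u$ are $s_v$, $w_v$ and $w_v+s_v$, respectively. In all three cases
\[
\alpha_u(w^\top u)=w_vs_v(w_v+s_v)=\partial(w_vs_v).
\]
So the matrix equals $\sum_v\partial(w_vs_v)\Omega_v$, which is $\partial F$ by \eqref{eq:Fexp}. The terms with $i\in\{j,k\}$ add up to $(w_j+w_k)F_{jk}$. Therefore the sum in the claim is
\[
\partial F_{jk}+(w_j+w_k)F_{jk}=\frac{\partial(w_jw_kF_{jk})}{w_jw_k},
\]
and $w_jw_kF_{jk}=(L^2)_{jk}$ by \eqref{eq:L2}.
\end{proof}

\begin{claim}\label{cl:four}
If $R\subseteq V$ and $|R|=4$, then $\sum_{i\in R}w_i\Pf\bigl(F-(R\setminus\{i\})\bigr)=0$.
\end{claim}

\begin{proof}
Define $p\in K^V$ by $p_u:=0$ for $u\in R$ and $p_u:=\Pf(F-(R\cup\{u\}))$ for $u\notin R$. For $i\in R$, row expansion gives $(Fp)_i=\Pf(F-(R\setminus\{i\}))$. For $i\notin R$, it shows that $(Fp)_i$ is the Pfaffian of the matrix obtained from $F-R$ by duplicating row and column $i$. That matrix is singular, so $(Fp)_i=0$. Hence the sum in the claim is $w^\top Fp$. It vanishes because $Fw=W^{-1}L^2\1=0$.
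\end{proof}

Fix a vertex $o$. For every $3$-set $S$ avoiding $o$, Claim~\ref{cl:four} with $R=S\cup\{o\}$ gives
\[
w_o\Pf(F-S)=\sum_{i\in S}w_i\Pf\bigl(F-((S\setminus\{i\})\cup\{o\})\bigr).
\]
Substituting this and collecting equal Pfaffians, we get
\[
w_o\sum_{|S|=3}N_S\Pf(F-S)=\sum_{\{j,k\}\subseteq V\setminus\{o\}}\Pf(F-\{o,j,k\})\sum_{i\notin\{j,k\}}w_iN_{\{i,j,k\}},
\]
where the outer sum is over $2$-sets and the terms with $i=o$ come from the sets $S$ containing $o$. Multiply both sides by $\pi/w_o$. By Claim~\ref{cl:der} and \eqref{eq:L2},
\[
\pi\sum_{|S|=3}N_S\Pf(F-S)=\sum_{\{j,k\}\subseteq V\setminus\{o\}}\Pf(L^2-\{o,j,k\})\,\partial\bigl((L^2)_{jk}\bigr).
\]
By the product rule, the right-hand side is $\partial\Pf(L^2-o)$, which equals $\partial\tau$ by Lemma~\ref{lem:one}.
\end{proof}

\subsection{The exact minimum}

\begin{theorem}\label{thm:main}
Let $G$ be a connected $n$-vertex graph and let $\ell\in\F_2^V$. Then $\kappa_\ell(G)\ge g(n)$. Moreover, if $\kappa_\ell(G)<n/2$, then $n\equiv1\pmod4$ and $\ell_v\equiv d(v)+1\pmod2$ for every $v\in V$.
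\end{theorem}

\begin{proof}
By Theorem~\ref{thm:half}, it suffices to prove the second assertion. This is immediate for $n=1$. So assume that $n\ge2$ and $\kappa_\ell(G)<n/2$. Then $n$ is odd and $\kappa_\ell(G)=(n-1)/2$, again by Theorem~\ref{thm:half}.

By Observation~\ref{obs:sum}, $\ell$ is not a sum of at most $(n-1)/2$ vectors from $U$. Apply Lemma~\ref{lem:cover}(ii) with $b=\ell$ and multiply by $\pi$. Lemmas~\ref{lem:one} and~\ref{lem:three} yield the polynomial identity
\begin{equation}\label{eq:final}
\tau\sum_{j\in V}(1+\ell_j)w_j+\partial\tau=0 .
\end{equation}
Fix $v\in V$, and view $\tau$ as a polynomial in $w_v$. By Lemma~\ref{lem:tau}, it has degree $d(v)$; let $\lambda\ne0$ be its leading coefficient. The coefficient of $w_v^{d(v)+1}$ in \eqref{eq:final} is $(1+\ell_v+d(v))\lambda$. Hence $\ell_v\equiv d(v)+1\pmod 2$.

For this labelling, $Q_\ell(D)$ is the set of vertices of odd degree in $G-D$, and so it has even size for every $D$. Thus $\kappa_\ell(G)=(n-1)/2$ is even, that is, $n\equiv1\pmod4$.
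\end{proof}

The next proposition shows that the bound is attained at every order, already for $\ell=\1$.

\begin{proposition}\label{prop:sharp}
For every $n\ge1$ there is a connected $n$-vertex graph $G$ with $\kappa(G)=g(n)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, we only need $\kappa(G)\le g(n)$.

Let $n=4t+1$, and let $G$ consist of $t$ five-cycles that share one vertex and are otherwise disjoint, with $G=K_1$ if $t=0$. All degrees are even, so $Q_{\1}(D)$ is the set of vertices of odd degree in $G-D$. Each of these has odd degree in $C-D$ for one of the $t$ cycles $C$. An induced subgraph of a five-cycle has at most two vertices of odd degree. Hence $\kappa(G)\le2t=g(n)$.

For other $n$, take a path on $\lceil n/2\rceil$ vertices and attach a new leaf to each of $\lfloor n/2\rfloor$ of them. If a new leaf lies in $Q_{\1}(D)$, then its neighbour lies in $D$. So $Q_{\1}(D)$ misses a vertex from each of $\lfloor n/2\rfloor$ disjoint pairs, and $\kappa(G)\le\lceil n/2\rceil=g(n)$.
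\end{proof}

\begin{corollary}\label{cor:25}
Let $G$ be an $n$-vertex graph with minimum degree $\delta\ge1$.
\begin{enumerate}
\item[\rm(i)] For every $\ell$ we have $\kappa_\ell(G)\ge2n/5$. Moreover, $\kappa(G)=2n/5$ if and only if every component of $G$ is a five-cycle.
\item[\rm(ii)] We have $\kappa(G)\ge\bigl(\frac12-\frac1{4\delta+2}\bigr)n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\kappa_\ell$ is additive over components, we may assume that $G$ is connected. Taking $D=\{v\}$ shows that $\kappa(G)\ge d(v)$ for every $v$.

(i) For $n\ge2$ we have $g(n)\ge2n/5$, with equality only for $n=5$. If $n=5$ and $\kappa(G)=2$, then all degrees are at most $2$, and they are even by Theorem~\ref{thm:main}. So $G$ is a five-cycle. Conversely, $\kappa(C_5)=2$ by the proof of Proposition~\ref{prop:sharp}.

(ii) We need $\kappa(G)\ge\delta n/(2\delta+1)$. This follows from $\kappa(G)\ge\delta$ if $n\le2\delta+1$, and from $\kappa(G)\ge(n-1)/2$ otherwise.
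\end{proof}

\begin{remark}
Replacing $\ell_v$ by $\ell_v+d(v)$ gives another form of Theorem~\ref{thm:main}. Whatever degree parities are prescribed in a connected $n$-vertex graph, some induced subgraph has at least $g(n)$ vertices whose degrees in it have the prescribed parity. There are at least $n/2$ such vertices unless every prescribed parity is odd.
\end{remark}

\section{The Covering Radius of Self-dual Additive Codes}\label{sec:codes}

Identify a word of length $n$ over $\F_4$ with a pair $(x,z)\in\F_2^n\times\F_2^n$. Its \emph{weight} $\wt(x,z)$ is the number of coordinates $j$ with $(x_j,z_j)\ne(0,0)$. A \emph{self-dual additive code} is an $\F_2$-subspace that equals its orthogonal complement for the form
\[
\langle(x,z),(x',z')\rangle:=x\cdot z'+x'\cdot z .
\]
It is \emph{indecomposable} if it is not a direct sum of two codes on complementary nonempty sets of coordinates. The weight of a coset is the least weight of its words, and the \emph{covering radius} is the largest weight of a coset. The \emph{shadow} \cite{Rains} is the set of words $y$ with $\langle y,c\rangle\equiv\wt(c)\pmod2$ for every codeword $c$.

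Two codes are \emph{equivalent} if one is obtained from the other by permuting the coordinates and permuting the three nonzero symbols in each coordinate. Equivalence preserves all of the above notions. We need the following standard fact; see Danielsen and Parker \cite{DP}.

\begin{theorem}[\cite{DP}]\label{thm:graphcode}
Every self-dual additive code over $\F_4$ is equivalent to a graph code $C_G:=\{(x,Ax):x\in\F_2^V\}$, where $A$ is the adjacency matrix of a simple graph $G$.
\end{theorem}

\begin{theorem}\label{thm:radius}
The largest covering radius of an indecomposable self-dual additive code of length $n$ over $\F_4$ is $(n+1)/2$ if $n\equiv1\pmod4$, and $\lfloor n/2\rfloor$ otherwise. In such a code, every coset other than the shadow has weight at most $\lfloor n/2\rfloor$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:graphcode}, it suffices to consider graph codes. If $G$ is disconnected, then $C_G$ is decomposable. Conversely, suppose that $C_G$ splits over a partition $V=X\cup Y$, and let $v\in X$. The part of $(e_v,a_v)$ supported on $Y$ is a codeword with first component zero, so it is the zero word. Thus $v$ has no neighbour in $Y$. Hence $C_G$ is indecomposable exactly when $G$ is connected.

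The cosets of $C_G$ are the sets $\{(x,Ax+\ell):x\in\F_2^V\}$ with $\ell\in\F_2^V$. The zero coordinates of $(x,Ax+\ell)$ are the elements of $Q_\ell(\supp x)$. So the coset indexed by $\ell$ has weight $n-\kappa_\ell(G)$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}, the largest covering radius is $n-g(n)$, which is the stated value.

Finally, $\wt(c+c')\equiv\wt(c)+\wt(c')+\langle c,c'\rangle\pmod2$ for all words $c,c'$. Weight parity is therefore linear on $C_G$, and membership in the shadow can be tested on the basis $(e_v,a_v)$, $v\in V$. We have $\langle(x,Ax+\ell),(e_v,a_v)\rangle=\ell_v$ and $\wt(e_v,a_v)=d(v)+1$. Hence the shadow is the coset with $\ell_v\equiv d(v)+1\pmod 2$ for all $v$. The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

An isolated vertex of $G$ gives a word of weight one in $C_G$. So Corollary~\ref{cor:25}(i) also yields the following bound, which is attained by disjoint unions of five-cycles.

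\begin{corollary}
A self-dual additive code of length $n$ over $\F_4$ with minimum distance at least $2$ has covering radius at most $3n/5$.
\end{corollary}

\section{Open Problems}

By Theorem~\ref{thm:main}, a connected graph with $\kappa(G)<n/2$ is Eulerian and has $n\equiv1\pmod4$. The argument of Proposition~\ref{prop:sharp} applies to every connected graph whose blocks are all five-cycles. Are there other examples, and can they be described?

Corollary~\ref{cor:25}(ii) is tight for $\delta=2$. We do not know the infimum of $\kappa(G)/n$ over graphs of minimum degree at least $\delta$ for any $\delta\ge3$.

Our proof is non-constructive. How quickly can one find, in a connected graph, a set $D$ with $|Q_\ell(D)|\ge g(n)$?

\end{document}
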